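# Gaps in Computational Martingales and Applications to Coin-Tossing: The Necessity of Oblivious Transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose two parties toss a coin over $n$ rounds, and each must output a bit even if the other aborts. One-way functions suffice for unfairness $O(1/\sqrt n)$, and oblivious transfer (OT) suffices for the optimal unfairness $O(1/n)$. Whether OT is necessary has been open since the work of Moran, Naor, and Segev (2009). The strongest known implication is due to Haitner, Makriyannis, and Omri (2018): for constant $n$, unfairness $\frac1{25600\sqrt n}$ yields infinitely-often key agreement.

We prove that, for constant $n$, unfairness below $\frac1{16\sqrt n}$ yields infinitely-often OT. For a coin whose probability of heads is $X_0$, the threshold is
$$\frac{X_0(1-X_0)}{4\sqrt n}.$$
The protocol may have any polynomial number of rounds, provided that the parties revise their fallback outputs only at $n$ scheduled times.

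Our main tool is a dichotomy for efficient two-party protocols. Either the protocol yields infinitely-often OT, or what the two parties can efficiently compute is independent given what both can compute. In the second case, the inductive method of Khorasgani, Maji, and Mukherjee (2019) for finding gaps in martingales produces an efficient attack.

**Keywords:** Fair Coin-tossing, Oblivious Transfer, Discrete-time Martingale, Common Information, Minimal Assumptions

## 1 Introduction

**A Motivating Problem.** Alice and Bob exchange $n$ messages to agree on a random bit. Either party may stop responding, so each keeps a *defense*: the bit it will output if no further message arrives. The protocol is *$\varepsilon$-unfair* if no efficient adversary can shift the honest party's output distribution by more than $\varepsilon$. We ask which computational assumption is needed to make $\varepsilon$ small.

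*The Known Protocols.* The majority protocol needs only one-way functions and is $O(1/\sqrt n)$-unfair [ABCGM85, Cle86]. Moran, Naor, and Segev [MNS09] use OT to achieve $O(1/n)$, matching Cleve's lower bound [Cle86]. It has remained open whether a weaker assumption suffices to beat the majority protocol [HMO18, MW20, MW21].

*Our New Result.* For every constant $n$, a protocol with unfairness below $\frac1{16\sqrt n}$ yields an OT protocol that is secure for infinitely many security parameters. This holds however the coin-tossing protocol is constructed.

**General Framework: Limits of Efficient Protocols.** The information-theoretic attacks [CI93, KMM19] rest on two facts. The expected outcome given the transcript is a martingale, which must have a large gap somewhere. Moreover, the parties' views are independent given the transcript.

For efficient parties, the transcript is the wrong notion of shared knowledge. It may determine values that neither party can compute, and the parties may share secrets that no observer can extract from it.

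We instead consider all bits that a party can compute from its view in polynomial time. Along a subsequence of security parameters, the joint distribution of these bits converges. The limit is a single probability space, in which the knowledge of Alice and Bob at step $i$ is described by $\sigma$-algebras $\mathcal A_i$ and $\mathcal B_i$. Their intersection
$$\mathcal C_i=\mathcal A_i\cap\mathcal B_i$$
is a computational analogue of the common information of Gács and Körner [GK73]. Section 2 gives the definitions.

**Our Problem Statement.** We want to determine when $\mathcal C_i$ can take the place of the transcript, that is, when $\mathcal A_i$ and $\mathcal B_i$ are independent given $\mathcal C_i$.

### 1.1 Our Contributions

Our general theorem says that any failure of this independence yields OT.

**Theorem 1 (Dichotomy).** *Consider a limit of an efficient two-party protocol along an infinite set $K'$, taken at times $t_0<\dots<t_n$, where $n$ is a constant. At least one of the following holds.*

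1. *For every $i$, the $\sigma$-algebras $\mathcal A_i$ and $\mathcal B_i$ are independent given $\mathcal C_i$.*
2. *There is an OT protocol on $K'$ with at most $t_n+O(1)$ messages.*

In the first case we use the following estimate. In its application, $A_i$ and $B_i$ are the expected defenses of Alice and Bob.

**Lemma 2 (Gaps).** *Let $(X_0,\dots,X_n)$ be a martingale with respect to a filtration $(\mathcal C_i)$, with $X_n\in\{0,1\}$. For $1\le i\le n$, let $A_i,B_i\in[0,1]$ be $\mathcal C_i$-measurable and uncorrelated given $\mathcal C_{i-1}$. Then some stopping time $\tau\in\{1,\dots,n\}$ satisfies*
$$\mathbb E\big[\,|X_\tau-A_\tau|+|X_\tau-B_\tau|\;\big|\;\mathcal C_0\big]\;\ge\;\frac{X_0(1-X_0)}{\sqrt n}.$$

Together they give our main result. An *update* is a scheduled message whose receiver may change its defense. Every $n$-message protocol is a protocol with $n$ updates.

**Theorem 3 (Fair Coin-tossing Implies OT).** *Fix constants $n\ge1$, $X_0\in(0,1)$, and*
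$$\varepsilon<\frac{X_0(1-X_0)}{4\sqrt n}.$$
*Suppose a bias-$X_0$ coin-tossing protocol with $n$ updates is $\varepsilon$-unfair against efficient fail-stop adversaries on an infinite set $K$. Then there is an OT protocol on an infinite subset of $K$. If the coin-tossing protocol has a constant number of messages, so does the OT protocol.*

Theorems 1 and 3 answer a question of Haitner, Makriyannis, and Omri [HMO18, Section 1.4]. They asked for a dichotomy with respect to infinitely-often OT that would derive OT from constant-round coin-tossing with unfairness $o(1/\sqrt n)$.

**Remark (Tightness).** Let $X_0=1/2$.

1. The protocol of [MNS09] leaves the defenses unchanged during its setup phase. So, for large $n$, the hypothesis of Theorem 3 follows from OT. Up to the infinitely-often qualifier, OT is therefore necessary and sufficient.
2. By the majority protocol, the threshold is optimal up to a constant factor, unless one-way functions imply infinitely-often OT.

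**Remark (Scope).** Theorem 3 keeps two restrictions of [HMO18]: $n$ is a constant, and security holds against uniform adversaries for infinitely many security parameters. It covers any construction that achieves unfairness $o(1/\sqrt n)$ for every given $n$. It does not cover a protocol that is fair only when the number of updates grows with the security parameter. We leave that case open.

### 1.2 Prior Approaches to the Necessity Problem

*Martingale attacks.* Cleve and Impagliazzo [CI93] proved the $\Omega(1/\sqrt n)$ bound for unbounded adversaries. Khorasgani, Maji, and Mukherjee [KMM19] introduced the method that we follow. They bound the adversary's score for all starting values at once by a curve, and advance that curve by comparing stopping with continuing.

Khorasgani, Maji, and Wang [KMW20] replaced rounds by defense updates. Lemma 2 is a variant of the bounds in [KMW20, MW20], and its potential function is the one used in [MW20]. We include a proof because we need it on general probability spaces.

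*Black-box separations.* Following [DLMM11, DMM14], Maji and Wang ruled out black-box constructions of optimally fair coin-tossing from one-way functions [MW20] and from public-key encryption [MW21]. These results allow $n$ to grow. They do not address non-black-box constructions, and they do not construct OT.

*Implications.* The key-agreement result of [HMO18] uses the dichotomy of Haitner, Nissim, Omri, Shaltiel, and Silbak [HNOSS18]. That dichotomy describes a protocol as an eavesdropper sees it, through a forecaster that is nearly optimal on a subsequence. Our limit space applies the same idea to all efficient computations of both parties simultaneously.

For other tasks, Lindell, Omri, and Zarosim [LOZ12] obtained infinitely-often OT by stopping constant-round function-evaluation protocols early. Haitner, Mazor, Shaltiel, and Silbak [HMSS19] obtained OT from protocols with small log-ratio leakage.

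*OT from correlations.* Nontrivial finite correlations yield OT [Kil00, CMW04], as do Gaussian channels [Isa10]. These results do not apply directly here. An honest party uses finitely many efficient tests, while an adversary may use any further test. We control this leakage by choosing an approximate eigenvector of a conditional expectation operator. We then pass to Gaussians by the central limit theorem, as Witsenhausen [Wit75] did for maximal correlation.

## 2 Preliminaries

All algorithms are uniform and run in time polynomial in the security parameter $\kappa$. The parties have no setup and no input other than $1^\kappa$, and they send messages in alternation.

Each party has an infinite tape of independent uniform bits. Tapes are read sequentially, so an efficient algorithm sees only a prefix of polynomial length. A party's *view at time $t$* consists of its tape and the first $t$ messages. We write $\mathbb E_\kappa$ for expectation over honest executions with parameter $\kappa$.

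**Coin-tossing.** Each party computes an initial defense from its tape. It outputs its current defense when the protocol ends or the other party stops. The protocol has *$n$ updates* if there are efficiently computable times $1\le t_1(\kappa)<\dots<t_n(\kappa)$ such that a party changes its defense only on receiving one of the messages $t_1,\dots,t_n$.

Let $K\subseteq\mathbb N$ be infinite, and take limits along $K$. The protocol tosses a *bias-$X_0$ coin* if the honest outputs agree with probability tending to $1$, and equal $1$ with probability tending to $X_0$.

A *fail-stop adversary* controls one party and follows the protocol, but may stop at any point. The protocol is *$\varepsilon$-unfair on $K$* if every efficient fail-stop adversary satisfies
$$\limsup_{\kappa\in K}\big|\Pr[\text{the honest party outputs }1]-X_0\big|\le\varepsilon .$$

**Oblivious Transfer.** A *candidate* is a protocol in which Alice outputs bits $(a,u)$ and Bob outputs bits $(c,v)$. Its *error bit* is
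$$e=u\oplus v\oplus ac.$$
A *predictor* is an efficient algorithm $D$ that receives one party's view and outputs $\pm1$. Its *advantage* is $\mathbb E_\kappa[D\cdot(-1)^c]$ if it receives Alice's view, and $\mathbb E_\kappa[D\cdot(-1)^a]$ if it receives Bob's.

The candidate is *$\delta$-weak on $K$* if the error probability and the advantage of each predictor are at most $\delta$ for all large $\kappa\in K$. It is an *OT protocol on $K$* if these quantities are negligible on $K$. *Infinitely-often OT* means OT on some infinite set.

This is semi-honest OT on random inputs. Alice holds the two pads $u$ and $u\oplus a$, while Bob learns pad number $c$ and cannot predict the other. Two more messages convert it into OT on chosen inputs [Bea95].

The following amplification result is essentially known [DKS99, Wul07]. Appendix A proves this exact form.

**Lemma 4.** *A $10^{-4}$-weak candidate on $K$ yields an OT protocol on $K$ with $O(1)$ additional messages.*

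**Representing a Protocol as a Limit Space.** Fix a protocol $\Pi$, an infinite set $K$, and efficiently computable times $0=t_0<t_1<\dots<t_n$. A *test* of a party at step $i$ is a deterministic polynomial-time algorithm that maps $1^\kappa$ and the party's view at time $t_i$ to a bit. The set $\mathcal T$ of all tests is countable.

By a diagonal argument, there is an infinite $K'\subseteq K$ along which the joint law of every finite set of tests converges. These limits are consistent, so they define a probability measure $\mu$ on $\Omega=\{0,1\}^{\mathcal T}$. We call $(\Omega,\mu)$ a *limit of $\Pi$ along $K'$*. We identify tests with coordinates of $\Omega$ and write $\mathbb E$ for expectation under $\mu$.

Let $\mathcal A_i$ be generated by Alice's tests at step $i$ and the null sets. Define $\mathcal B_i$ likewise for Bob, and put $\mathcal C_i=\mathcal A_i\cap\mathcal B_i$. We use three properties.

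- **(L1)** If $\psi$ is a fixed function of finitely many tests, then $\mathbb E_\kappa[\psi]\to\mathbb E[\psi]$ along $K'$. In particular, identities between tests hold almost surely in the limit.
- **(L2)** A Boolean function of finitely many of Alice's tests at step $i$ is again such a test. Hence every event in $\mathcal A_i$ can be approximated in measure, to any accuracy, by a single test. The same holds for Bob.
- **(L3)** The sequences $(\mathcal A_i)$, $(\mathcal B_i)$, and $(\mathcal C_i)$ are increasing. The $\sigma$-algebras $\mathcal A_0$ and $\mathcal B_0$ are independent, so $\mathcal C_0$ is trivial.

For a $\sigma$-algebra $\mathcal A$ on $\Omega$, we write $\mathcal A^N$ for the product $\sigma$-algebra on $(\Omega^N,\mu^N)$.

## 3 Oblivious Transfer or Large Gaps: A Spectral Approach

We study the conditional expectations onto $\mathcal A_i$ and $\mathcal B_i$. If these two projections commute, we get conditional independence. Otherwise, we construct OT in three steps.

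1. From independent copies of the limit space, the parties obtain a nearly Gaussian correlated pair with almost no additional leakage (Claim 5).
2. Two such pairs give a weak OT with constant probability, using finitely many tests (Claim 6).
3. Security in the limit space implies security against efficient adversaries (Claim 7).

Section 3.1 carries out this plan. Section 3.2 proves the gap estimate needed in the commuting case.

### 3.1 Proof of Theorem 1

Fix a step $i$ and drop the index from $\mathcal A_i,\mathcal B_i,\mathcal C_i$. Let $P=\mathbb E[\,\cdot\mid\mathcal A]$ and $Q=\mathbb E[\,\cdot\mid\mathcal B]$. These are orthogonal projections on $L^2(\mu)$.

**The Commuting Case.** Suppose $PQ=QP$. Then $PQ$ is the projection onto $L^2(\mathcal A)\cap L^2(\mathcal B)=L^2(\mathcal C)$. Take bounded $f\in L^2(\mathcal A)$ and $g\in L^2(\mathcal B)$. We have $Pg=PQg=\mathbb E[g\mid\mathcal C]$, and therefore
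$$\mathbb E[fg\mid\mathcal C]=\mathbb E[f\cdot Pg\mid\mathcal C]=\mathbb E[f\mid\mathcal C]\,\mathbb E[g\mid\mathcal C].$$
So, if the projections commute at every step, the first alternative holds.

**The Non-commuting Case.** Suppose $PQ\ne QP$, and let $\delta=10^{-4}$. By Lemma 4, it suffices to construct a $\delta$-weak candidate on $K'$.

A *gadget* for a pair of $\sigma$-algebras $(\mathcal A',\mathcal B')$ consists of $\mathcal A'$-measurable bits $(\alpha,a,u)$ and $\mathcal B'$-measurable bits $(\beta,c,v)$. The bits $\alpha$ and $\beta$ indicate whether Alice and Bob *accept*. With $G=\alpha\beta$ and $e=u\oplus v\oplus ac$, we require
$$\begin{aligned}
\mathbb E[Ge]&<\delta\,\mathbb E[G],\\
\big\|\mathbb E[G(-1)^c\mid\mathcal A']\big\|_1&<\delta\,\mathbb E[G],\\
\big\|\mathbb E[G(-1)^a\mid\mathcal B']\big\|_1&<\delta\,\mathbb E[G].
\end{aligned}\tag{1}$$
In particular, $\mathbb E[G]>0$.

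Claim 6 gives a constant $N$ and a gadget for $(\mathcal A^N,\mathcal B^N)$ in which each party's bits depend on finitely many of its tests in each coordinate. These tests and functions have a finite description. The following candidate is therefore uniform and efficient.

> 1. Run $\kappa$ trials in parallel. Each trial consists of $N$ independent executions of $\Pi(1^\kappa)$, stopped at time $t_i$.
> 2. In each trial, compute the gadget's bits and announce $\alpha$ and $\beta$.
> 3. Output the bits $(a,u)$ and $(c,v)$ of the first trial with $G=1$. If there is no such trial, output zeros.

*Correctness.* By (L1), $p_\kappa=\mathbb E_\kappa[G]$ tends to $\mathbb E[G]>0$. Thus some trial succeeds with probability $1-o(1)$, and the error probability tends to $\mathbb E[Ge]/\mathbb E[G]<\delta$.

*Privacy.* Let $D$ be a predictor on Alice's view, with advantage $\mathrm{adv}_\kappa$. Define an algorithm $D'$ that receives Alice's $N$ views from a single trial. It simulates the whole candidate by itself, replaces Alice's part of the first successful trial by its input, and runs $D$. If no simulated trial succeeds, it outputs $1$.

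Conditioned on $G=1$, the input trial has the same distribution as the trial it replaces. Hence
$$\mathbb E_\kappa[D'\cdot G(-1)^c]=p_\kappa\cdot\mathrm{adv}_\kappa+o(1).$$
Claim 7 and the second inequality of (1) give $\limsup\mathrm{adv}_\kappa<\delta$. The same argument, with the third inequality, handles predictors on Bob's view. So the candidate is $\delta$-weak on $K'$. ∎

We now prove the three claims. For laws on $\mathbb R$, let $d(\nu,\nu')$ be the supremum of $|\nu(J)-\nu'(J)|$ over intervals $J$.

**Claim 5.** *Suppose $PQ\neq QP$. There is $\rho\in(0,1)$ with the following property. For every $\eta>0$, there are an integer $N$, an $\mathcal A^N$-measurable $S$, and a $\mathcal B^N$-measurable $T$ such that the laws of $S$ and $T$ are within $d$-distance $\eta$ of $\mathcal N(0,1)$, and*
$$\mathbb E\,d\big(\mathrm{Law}(T\mid\mathcal A^N),\ \mathcal N(\rho S,1-\rho^2)\big)\le\eta,$$
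$$\mathbb E\,d\big(\mathrm{Law}(S\mid\mathcal B^N),\ \mathcal N(\rho T,1-\rho^2)\big)\le\eta.$$

*Proof.* The operator $M=PQP$ is self-adjoint, with spectrum in $[0,1]$. For $H=(I-P)QP$, we have $H^*H=M-M^2$.

If the spectrum were contained in $\{0,1\}$, we would have $M=M^2$ and $H=0$. Then $QP=PQP$ would be self-adjoint, giving $QP=PQ$. So the spectrum contains $\rho^2$ for some $\rho\in(0,1)$. Implied constants below depend only on $\rho$.

For small $\zeta>0$, pick a unit vector $f$ in the spectral subspace of $M$ for $[\rho^2-\zeta,\rho^2+\zeta]\subset(0,1)$. It is orthogonal to $\ker M\supseteq\ker P$, so it is $\mathcal A$-measurable. It is also orthogonal to the constants, which have eigenvalue $1$, so it has mean zero.

Put $g=Qf/\|Qf\|_2$. This is a $\mathcal B$-measurable unit vector with mean zero. Since $\|Qf\|_2^2=\langle f,Mf\rangle=\rho^2+O(\zeta)$ and $Pg=Mf/\|Qf\|_2$, we get
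$$\|Pg-\rho f\|_2=O(\zeta),\qquad\|Qf-\rho g\|_2=O(\zeta).\tag{2}$$

For a function $\phi$ on $\Omega$, write $\Sigma\phi=N^{-1/2}\sum_{k\le N}\phi(\omega_k)$. Set $S=\Sigma f$ and $T=\Sigma g$. Their laws tend to $\mathcal N(0,1)$ by the central limit theorem. Decompose
$$T=\rho S+R+\Sigma h,\qquad R=\Sigma(Pg-\rho f),\qquad h=g-Pg.$$
The term $R$ is $\mathcal A^N$-measurable. Its summands are independent and centered, so $\|R\|_2=O(\zeta)$ for every $N$. The function $h$ satisfies $Ph=0$ and has variance
$$\sigma^2=1-\|Pg\|_2^2=1-\rho^2+O(\zeta).$$

Let $\nu_\omega$ be the conditional law of $h$ given $\mathcal A$. Given $\mathcal A^N$, the variables $h(\omega_k)$ are independent and centered, with laws $\nu_{\omega_k}$. By the strong law of large numbers, almost every sequence $(\omega_k)$ satisfies, for every integer $L\ge0$,
$$\frac1N\sum_{k\le N}\int_{|y|>L}y^2\,d\nu_{\omega_k}(y)\longrightarrow\mathbb E\big[h^2\,\mathbf 1_{|h|>L}\big].$$
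The case $L=0$ shows that the conditional variance of $\Sigma h$ tends to $\sigma^2$. Letting $L\to\infty$ gives Lindeberg's condition.

By the Lindeberg–Feller theorem, $d(\mathrm{Law}(\Sigma h\mid\mathcal A^N),\mathcal N(0,\sigma^2))$ tends to zero almost surely, and hence in expectation. Also,
$$d\big(\mathcal N(\rho S+R,\sigma^2),\ \mathcal N(\rho S,1-\rho^2)\big)=O(|R|+\zeta).$$
So the first expectation in the claim is $O(\zeta)$ for all large $N$. The second is bounded in the same way, using the second estimate in (2). Choose $\zeta$ small and then $N$ large. ∎

**Claim 6.** *Suppose $PQ\ne QP$. For some $N$, there is a gadget for $(\mathcal A^N,\mathcal B^N)$ in which each party's bits depend on finitely many of its tests in each coordinate.*

*Proof.* We construct a gadget for exact Gaussians and then approximate it twice.

**Exact Gaussians.** Let $(S_0,T_0)$ and $(S_1,T_1)$ be independent standard Gaussian pairs, each with the correlation $\rho$ from Claim 5. Alice sees $(S_0,S_1)$ and Bob sees $(T_0,T_1)$. Put $m_j=\mathbf 1[S_j<0]$ and $\lambda=\rho/(1-\rho^2)$. The Gaussian density gives
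$$\mathbb E\big[(-1)^{m_j}\,\big|\,|S_j|,T_j\big]=\tanh(\lambda|S_j|T_j).\tag{3}$$

Choose $\gamma\in(0,1)$ with $2\lambda\gamma<\delta$ and $\exp(-2\lambda/\gamma)<\delta$. Define
$$p(s)=\Pr\big[|T_0|\ge1/\gamma\mid S_0=s\big],\qquad q(s)=\Pr\big[|T_0|\le\gamma\mid S_0=s\big].$$
Both functions are positive, continuous, and even. Choose $\theta\in(0,1)$ so that $p/q$ varies by a factor of at most $1+\delta$ on $[1,1+\theta]$. The gadget is as follows.

- Alice accepts if $|S_0|,|S_1|\in[1,1+\theta]$. She sets $u=m_0$ and $a=m_0\oplus m_1$.
- Bob accepts if some $c\in\{0,1\}$ has $|T_c|\ge1/\gamma$ and $|T_{1-c}|\le\gamma$. He uses this unique $c$ and sets $v=\mathbf 1[T_c<0]$. If he rejects, he sets $c=v=0$.

Then $\mathbb E[G]>0$ and $e=m_c\oplus v$. Condition on $(|S_0|,|S_1|,T_0,T_1)$, which determine $G$, and suppose $G=1$. By (3), the error probability is at most $\exp(-2\lambda/\gamma)$. The mean of $(-1)^a$ is a product of two hyperbolic tangents, one of which has absolute value at most $2\lambda\gamma$. Averaging gives the first inequality of (1), and Jensen's inequality gives the third.

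Next, condition on a pair $(S_0,S_1)$ that Alice accepts. The means of $G(-1)^c$ and $G$ are, respectively,
$$p(S_0)q(S_1)-q(S_0)p(S_1)\qquad\text{and}\qquad p(S_0)q(S_1)+q(S_0)p(S_1).$$
By the choice of $\theta$, their ratio has absolute value at most $\delta/2$. This gives the second inequality of (1).

**Approximate Gaussians.** Let $\Phi$ be any of $G$, $Ge$, $G(-1)^c$, and $G(-1)^a$. It is a finite linear combination of indicators of boxes in the variables $(S_0,T_0,S_1,T_1)$. Let $\Phi^*(s_0,s_1)$ be its conditional mean given $(S_0,S_1)=(s_0,s_1)$ in the exact model. The function $\Phi^*$ is bounded and continuous almost everywhere.

Replace the Gaussian pairs by two independent copies of the pair from Claim 5, on $\Omega^{2N}$. The conditional probability of a box given $\mathcal A^{2N}$ factors over the two copies. Therefore
$$\big\|\mathbb E[\Phi\mid\mathcal A^{2N}]-\Phi^*(S_0,S_1)\big\|_1=O(\eta).$$
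As $\eta\to0$, the pair $(S_0,S_1)$ converges in law to two independent standard Gaussians. Hence $\mathbb E[\Phi]$ and $\|\mathbb E[\Phi\mid\mathcal A^{2N}]\|_1$ converge to their values in the exact model. By symmetry, so does $\|\mathbb E[\Phi\mid\mathcal B^{2N}]\|_1$. The inequalities (1) are strict, so they hold for some fixed $\eta$ and $N$.

**Finitely Many Tests.** The events that depend on finitely many of Alice's tests in each coordinate form an algebra. This algebra generates $\mathcal A^{2N}$ up to null sets, and likewise for Bob. So, for any $\xi>0$, we can bring all six bits into the required form by changing them on an event of probability at most $\xi$. Each quantity in (1) changes by at most $2\xi$. For small $\xi$, the inequalities persist. ∎

The last claim bounds what an efficient algorithm can learn from several executions together.

**Claim 7.** *Let $f$ and $g$ be finite tuples of Alice's and Bob's tests at step $i$. Let $\Phi$ be a fixed real function of their values $(f_k,g_k)_{k\le N}$ in $N$ independent executions. If $D$ is efficient, receives Alice's $N$ views, and outputs $\pm1$, then*
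$$\limsup_{\kappa\in K'}\big|\mathbb E_\kappa[D\cdot\Phi]\big|\le\big\|\mathbb E[\Phi\mid\mathcal A^N]\big\|_1 .$$
*The same holds with the parties exchanged.*

*Proof.* Assume $|\Phi|\le1$ and fix $\zeta>0$. By the martingale convergence theorem, there is a finite tuple $w$ of Alice's tests, containing $f$, such that $q_b(w)=\mu(g=b\mid w)$ satisfies
$$\big\|\mu(g=b\mid\mathcal A)-q_b(w)\big\|_1\le\zeta\quad\text{for every value }b\text{ of }g.$$
On null values of $w$, let $(q_b(w))_b$ be any probability vector. By (L1), every fixed function $\psi$ of finitely many of Alice's tests, with $|\psi|\le1$, satisfies
$$\lim_{\kappa\in K'}\Big|\mathbb E_\kappa\big[\psi\cdot(\mathbf 1_{g=b}-q_b(w))\big]\Big|\le\zeta.\tag{4}$$

Define
$$\bar\Phi=\sum_{b_1,\dots,b_N}\Phi(f_1,b_1,\dots,f_N,b_N)\prod_{k\le N}q_{b_k}(w_k).$$
Replacing each $q_{b_k}(w_k)$ by $\mathbf 1_{g_k=b_k}$ turns $\bar\Phi$ into $\Phi$. Make these replacements one coordinate at a time. If $g$ has $r$ possible values, this writes $\mathbb E_\kappa[D\cdot(\Phi-\bar\Phi)]$ as a sum of $Nr^N$ terms
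$$\mathbb E_\kappa\big[\psi\cdot(\mathbf 1_{g_k=b_k}-q_{b_k}(w_k))\big].$$
In each term, $|\psi|\le1$, and $\psi$ is a fixed function of the output of $D$, the tuples $w_1,\dots,w_N$, and the tuples $g_j$ with $j\ne k$.

Alice can generate all these bits from her view in execution $k$, by simulating $D$ and the other executions. She takes the randomness from her own tape, beyond the prefixes read by $\Pi$, $w$, and $D$. That part of the tape is independent of the other variables in the term. Thus the arguments of $\psi$ are tests of Alice, and (4) applies.

Under $\mu^N$, we have $\bar\Phi=\mathbb E[\Phi\mid w_1,\dots,w_N]$. By (L1) and Jensen's inequality,
$$\limsup_{\kappa\in K'}\big|\mathbb E_\kappa[D\cdot\Phi]\big|\le Nr^N\zeta+\mathbb E|\bar\Phi|\le Nr^N\zeta+\big\|\mathbb E[\Phi\mid\mathcal A^N]\big\|_1.$$
Neither $N$ nor $r$ depends on $\zeta$, so we may let $\zeta\to0$. ∎

### 3.2 Estimating the Gap: Proof of Lemma 2

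Write $\Delta_i=|X_i-A_i|+|X_i-B_i|$ and $L_n(x)=x(1-x)/\sqrt n$. As in [KMM19], we prove by induction that the best score is at least $L_n$, for all starting values simultaneously. We use the potential
$$\Psi(x,a,b)=x(1-x)+(x-a)^2+(x-b)^2=x+(x-a-b)^2-2ab.$$
Let $\bar A=\mathbb E[A_1\mid\mathcal C_0]$ and $\bar B=\mathbb E[B_1\mid\mathcal C_0]$. By hypothesis, $\mathbb E[A_1B_1\mid\mathcal C_0]=\bar A\bar B$. Applying Jensen's inequality to the square in the second expression for $\Psi$ gives
$$\mathbb E[\Psi(X_1,A_1,B_1)\mid\mathcal C_0]\ge\Psi(X_0,\bar A,\bar B)\ge X_0(1-X_0).\tag{5}$$

**Base Case of $n=1$.** Here $X_1\in\{0,1\}$, so $\Psi(X_1,A_1,B_1)\le\Delta_1$. By (5), the stopping time $\tau=1$ suffices.

**Inductive Step.** Consider a martingale with $n+1$ steps. Apply the inductive hypothesis to $(X_1,\dots,X_{n+1})$. It gives a stopping time $\tau'\in\{2,\dots,n+1\}$ with $\mathbb E[\Delta_{\tau'}\mid\mathcal C_1]\ge L_n(X_1)$.

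Set $\tau=1$ if $\Delta_1\ge L_n(X_1)$, and set $\tau=\tau'$ otherwise. Claim 8 below gives
$$\mathbb E[\Delta_\tau\mid\mathcal C_1]\ge\max\{\Delta_1,L_n(X_1)\}\ge\frac{\Psi(X_1,A_1,B_1)}{\sqrt{n+1}}.$$
By (5), $\mathbb E[\Delta_\tau\mid\mathcal C_0]\ge L_{n+1}(X_0)$. ∎

**Claim 8.** *Let $x,a,b\in[0,1]$, $n\ge1$, and $m=\max\{|x-a|+|x-b|,\,L_n(x)\}$. Then $\Psi(x,a,b)\le m\sqrt{n+1}$.*

*Proof.* We have $x(1-x)\le\min\{m\sqrt n,1/4\}$ and $(x-a)^2+(x-b)^2\le\min\{m,m^2\}$. This settles the case $m=0$. For $m>0$,
$$\frac{\Psi(x,a,b)}m\le\min\Big\{\sqrt n,\frac1{4m}\Big\}+\min\{1,m\}.$$
The right side increases up to $m=\frac1{4\sqrt n}$, is convex from there to $m=1$, and decreases afterwards. Its values at these two points are $\sqrt n+\frac1{4\sqrt n}$ and $\frac54$. Both are at most $\sqrt{n+1}$. ∎

## 4 Applications

We first prove the main result, and then record two consequences.

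### 4.1 Two-party Coin-tossing: Proof of Theorem 3

Take a limit of the protocol along some $K'\subseteq K$, at time $t_0=0$ and the update times $t_1,\dots,t_n$. We show that the first alternative of Theorem 1 contradicts $\varepsilon$-unfairness. The second alternative then gives the theorem.

**The Martingale.** Let $Y_i$ and $Z_i$ be the defenses of Alice and Bob at time $t_i$. They are tests of the respective parties at step $i$. By (L1), $Y_n=Z_n$ almost surely, so $Z_n$ is $\mathcal C_n$-measurable. Define
$$X_i=\mathbb E[Z_n\mid\mathcal C_i],\qquad A_i=\mathbb E[Y_{i-1}\mid\mathcal C_i],\qquad B_i=\mathbb E[Z_{i-1}\mid\mathcal C_i].$$
By (L3), the martingale $(X_i)$ starts at the constant $X_0$. It ends at $Z_n\in\{0,1\}$.

Conditional independence at step $i$ gives $A_iB_i=\mathbb E[Y_{i-1}Z_{i-1}\mid\mathcal C_i]$. Conditional independence at step $i-1$ then gives
$$\mathbb E[A_iB_i\mid\mathcal C_{i-1}]=\mathbb E[Y_{i-1}Z_{i-1}\mid\mathcal C_{i-1}]=\mathbb E[A_i\mid\mathcal C_{i-1}]\,\mathbb E[B_i\mid\mathcal C_{i-1}].$$
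So Lemma 2 applies. Let $\tau$ be its stopping time.

**Choosing the Attacker.** The score of $\tau$ is the sum of the four quantities
$$\mathbb E(B_\tau-X_\tau)^+,\qquad\mathbb E(X_\tau-B_\tau)^+,\qquad\mathbb E(A_\tau-X_\tau)^+,\qquad\mathbb E(X_\tau-A_\tau)^+.$$
One of them is at least $X_0(1-X_0)/(4\sqrt n)>\varepsilon$. By exchanging the parties or complementing the outputs, we may assume it is the first.

The events $F_i=\{\tau=i,\ B_i>X_i\}$ are disjoint and belong to $\mathcal C_i$. Hence
$$\sum_{i=1}^n\mathbb E\big[\mathbf 1_{F_i}(Z_{i-1}-Z_n)\big]=\mathbb E(B_\tau-X_\tau)^+>\varepsilon.\tag{6}$$

**Making the Attack Efficient.** Since $F_i\in\mathcal A_i$, property (L2) gives a test $w_i$ of Alice at step $i$ that differs from $\mathbf 1_{F_i}$ with probability at most $\xi$. Let $F_i'$ be the event that $i$ is the first index with $w_i=1$. Outside an event of probability at most $n\xi$, every $F_i'$ coincides with $F_i$. Fix $\xi$ small enough that the sum in (6) still exceeds $\varepsilon$ with $F_i'$ in place of $F_i$.

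The adversary corrupts Alice. She evaluates $w_i$ as soon as she knows message $t_i$: before sending it if it is hers, and on receiving it otherwise. She stops the first time that $w_i=1$.

In either case, Bob has received no update after time $t_{i-1}$, so he outputs $Z_{i-1}$. His probability of outputting $1$ is therefore
$$\mathbb E_\kappa\Big[Z_n+\sum_{i=1}^n\mathbf 1_{F_i'}(Z_{i-1}-Z_n)\Big].$$
By (L1), this converges along $K'$ to a number greater than $X_0+\varepsilon$. The adversary runs only $n$ fixed tests, so it is efficient. This is the required contradiction. ∎

### 4.2 Multi-party Coin-tossing and Dice-rolling

Cleve's partition argument [Cle86] extends the result to protocols without an honest majority. We allow broadcast and private channels. The adversary is *rushing*: it sees the honest messages addressed to it in a round before sending its own.

**Corollary 9.** *Consider an $n$-round protocol among $p\geq 2$ parties for rolling a die, where $n$, $p$, and the set of faces are fixed. Let $W$ be a set of faces that has probability $X_0\in(0,1)$ in an honest execution. Fix $\varepsilon<X_0(1-X_0)/(4\sqrt{2n})$. Suppose no efficient fail-stop adversary controlling at most $\lceil p/2\rceil$ parties changes the probability that an honest party's output lies in $W$ by more than $\varepsilon+o(1)$. Then infinitely-often OT exists.*

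*Proof.* Alice simulates $\lceil p/2\rceil$ parties, and Bob simulates the rest. In each round, Alice and then Bob forward the messages that their parties broadcast or address to the other group. If one of them stops, the other completes the simulation with the missing parties silent. Each outputs $1$ if a designated party in its group outputs a face in $W$.

This is a bias-$X_0$ coin-tossing protocol with $2n$ messages. Every fail-stop attack on it is a rushing fail-stop attack on the original protocol. Apply Theorem 3. ∎

### 4.3 Black-box Separations

Our proofs use only that efficient algorithms form a countable class and can simulate one another. They therefore hold relative to any fixed oracle.

**Corollary 10.** *Relative to any oracle for which infinitely-often OT does not exist, no protocol satisfies the hypothesis of Theorem 3.*

## A Amplification on an Infinite Set: Proof of Lemma 4

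We combine the reductions of [DKS99, Wul07] with a two-fold XOR lemma in the style of Levin [Lev87]. Every step preserves the security parameter. Sampling rational probabilities with fair bits adds an exponentially small error, which we suppress.

**One Amplification Step.** Let $\pi$ be a candidate. A *call* on input bits $(a^*,c^*)$ first runs $\pi$. Alice then sends $r=a^*\oplus a$, and Bob sends $s=c^*\oplus c$. They set $u'=u\oplus a^*s$ and $v'=v\oplus rc$, so that
$$u'\oplus v'=a^*c^*\oplus e.$$

The candidate $\mathrm{Amp}(\pi)$ is as follows.

1. Alice picks uniform bits $a_1,a_2$, and Bob picks uniform bits $c_1,c_2$.
2. For each $(j,k)\in\{1,2\}^2$, they make three calls on $(a_j,c_k)$. Denote the results by $(u^\ell,v^\ell)$ and the error bits by $e^\ell$, for $\ell=1,2,3$. Alice sends the bits $w^\ell=u^1\oplus u^\ell$ and sets $u_{jk}=u^1$. Bob sets $v_{jk}$ to the majority of the three bits $v^\ell\oplus w^\ell$.
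3. Alice outputs $(a_1\oplus a_2,\ \bigoplus_{j,k}u_{jk})$. Bob outputs $(c_1\oplus c_2,\ \bigoplus_{j,k}v_{jk})$.

The new error bit is the XOR of the four majorities $\mathrm{maj}(e^1,e^2,e^3)$. So error probability $p$ becomes at most $12p^2$.

An *augmented view* is a party's view together with the error bit.

**Claim 11.** *Let $0<\theta\le1/24$ be rational. A predictor with advantage at least $\theta^2$ on augmented views of $\mathrm{Amp}(\pi)$ can be converted into one with advantage at least $\theta/24$ on augmented views of $\pi$, for the same party. Given $\theta$, the conversion is uniform and uses $\mathrm{poly}(1/\theta)$ runs of the predictor and of $\pi$.*

*Proof.* Consider Bob. Let $W_j$ consist of his six augmented views of $\pi$ in the calls that use $a_j$, together with the six bits $r$. Put $b_j=(-1)^{a_j}$. The pairs $(W_1,b_1)$ and $(W_2,b_2)$ are independent copies of an efficiently samplable pair $(W,b)$.

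Bob's augmented view of $\mathrm{Amp}(\pi)$ is computable from $W_1$, $W_2$, and his independent coins. Indeed, $w^\ell=v^1\oplus v^\ell\oplus e^1\oplus e^\ell$, and the new error bit is a function of the old ones. So the predictor gives an algorithm $D$ with
$$\mathbb E[D(W_1,W_2)\,b_1b_2]\ge\theta^2.$$
For Alice, group the calls by $c_k$ and use the bits $s$. The rest of the proof is then identical.

**Removing the XOR.** Let $h(w)=\mathbb E[D(w,W_2)b_2]$, so that $\mathbb E[h(W)b]\ge\theta^2$. By sampling, we can compute an estimate $\hat h(w)$ that is within $\theta^2/8$ of $h(w)$ except with probability $\theta^5/64$. Draw $\lceil\theta^{-4}\rceil$ samples of $W$ and estimate $h$ on each. Then predict $b$ from a fresh $W$ by one of two rules.

- If some sample $w$ has $|\hat h(w)|\ge\theta/2$, output $\mathrm{sign}(\hat h(w))\cdot D(w,W)$.
- Otherwise, output a random sign whose mean is $\hat h(W)/\theta$, clipped to $[-1,1]$.

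All estimates on the samples are accurate except with probability $\theta/32$. When they are accurate, the first rule has advantage at least $3\theta/8$.

If $\Pr[|h(W)|>\theta]<\theta^2/4$, the second rule has advantage at least
$$\theta-\frac\theta4-\frac\theta8-\frac{\theta^5}{32}\ge\frac{3\theta}8.$$
The three losses come from clipping, estimation error, and estimation failure.

If instead $\Pr[|h(W)|>\theta]\ge\theta^2/4$, some sample has $|h(w)|>\theta$ except with probability $\exp(-1/(4\theta^2))\le\theta/32$. With accurate estimates, the first rule is then used.

In both cases the sampling phase fails with probability at most $\theta/16$. So the overall advantage is at least $3\theta/8-2\cdot\theta/16=\theta/4$.

**Reducing to One Execution.** Replace the six bits $r$ in $W$ by uniform bits, one at a time. At the end, $W$ is independent of $b$ and the advantage is zero. So the six successive differences in advantage have average at least $\theta/24$.

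Given an augmented view of $\pi$, choose a position $\ell\in\{1,\dots,6\}$ and bits $a^*,z$ uniformly. Place the given view in position $\ell$, with $r=a^*\oplus z$. Simulate the other five executions, using uniform bits $r$ before position $\ell$ and the true bits $r$ for input $a^*$ after it. Let $U$ be the resulting prediction multiplied by $(-1)^{a^*}$, and output $(-1)^zU$.

If $a$ is Alice's bit in the given execution, the advantage is
$$\mathbb E[(-1)^{z\oplus a}U]=\mathbb E[U\mid z=a]-\mathbb E[U].$$
This is exactly the average of the six differences. ∎

**Iteration.** Start with the $10^{-4}$-weak candidate and apply $\mathrm{Amp}$ a total of $L=\lceil\log_2\kappa\rceil$ times. This uses $12^L=\mathrm{poly}(\kappa)$ executions. For large $\kappa\in K$, the error probability is at most $(12\cdot10^{-4})^{2^L}\le2^{-\kappa}$.

Suppose that, for some integer $d\ge1$, a predictor has advantage at least $\kappa^{-d}$ for infinitely many $\kappa\in K$. This advantage is at least $4^{-k}/576$ for $k=\lceil d\log_2\kappa\rceil$. Claim 11, with $\theta=2^{-k}/24$, removes one level and leaves advantage at least $4^{-\lceil k/2\rceil}/576$.

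Repeat this for all $L$ levels. The successive values of $k$ sum to $O(\log\kappa)$, so the numbers of runs at the $L$ levels have a polynomial product. For large $\kappa$, the final value of $k$ is $1$. We obtain an efficient predictor with advantage at least $1/2304$ on augmented views of the original candidate.

Supplying $0$ in place of the error bit loses at most $2\cdot10^{-4}$. The remaining advantage exceeds $10^{-4}$ for infinitely many $\kappa\in K$, a contradiction. So the iterated candidate is an OT protocol on $K$.

Finally, run all executions of the original candidate in parallel. At every higher level, the outputs $a$ and $c$ are XORs of locally chosen bits. So all bits $r$ and $s$ can be exchanged in two messages, after which Alice can send all bits $w^\ell$ in a third. This reordering leaves the contents of both views unchanged. ∎
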